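\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathrm B}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\tens}{\overline{\otimes}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\lc}{\lesssim}
\newcommand{\wh}{\widehat}
\newcommand{\jt}{\langle t\rangle}

\begin{document}

\title[Bochner-Riesz means on quantum tori]{A short proof of the sharp
estimates of Bochner-Riesz means on two-dimensional quantum tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L52, Secondary 42B15}
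\keywords{Bochner-Riesz means, quantum tori, noncommutative $L_p$ space,
Wiener algebra}

\begin{abstract}
We give a short proof of X.~Lai's theorem that the Bochner-Riesz means on
two-dimensional quantum tori are uniformly bounded on $L_p$ in the full
Carleson-Sj\"olin range. We expand a fourth power, integrate it against a power
weight, and observe that the singular part of the resulting symbol is a product.
The only noncommutative tools are H\"older's inequality, duality and the
Riesz-Thorin theorem. There are no maximal functions, square functions or dyadic
decompositions, and the commutative theorem is not used.
\end{abstract}

\maketitle

\section{Introduction and main results}

A theorem of Fourier analysis usually acquires a longer proof when it is carried
over to a von Neumann algebra, because each pointwise argument needs a
substitute. Our aim is to show that for the planar Bochner-Riesz theorem no such
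price has to be paid. We first recall the classical problem.

On the torus $\T^d$, the Bochner-Riesz mean of order $\lam$ and radius $R$
multiplies the $m$-th Fourier coefficient by $(1-|m/R|^2)_+^\lam$. The $L_p$
convergence of these means is governed by the following statement.

\begin{conj}
If $\lam>\max\{0,d|\frac12-\frac1p|-\frac12\}$, then the means of order $\lam$
are bounded on $L_p(\T^d)$ uniformly in $R$.
\end{conj}

L.~Carleson and P.~Sj\"olin \cite{CS72} proved this for $d=2$. Their proof and
that of L.~H\"ormander \cite{Hor73} rest on oscillatory integral operators, while
those of C.~Fefferman \cite{Fef73} and A.~C\'ordoba \cite{Cor79} rest on the
geometry of thin rectangles. The behaviour of the $L_4$ norm as $\lam\to0$ has
recently been studied by A.~Carbery and A.~Seeger \cite{CS26}.

On quantum tori the problem was posed by Z.~Chen, Q.~Xu and Z.~Yin \cite{CXY13},
who treated the range $\lam>(d-1)|\frac12-\frac1p|$. X.~Lai \cite{Lai22} reached
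the full range for $d=2$ by following C\'ordoba's scheme. That proof needs two
transference steps, dyadic and angular decompositions, an overlap estimate for
differences of arcs, a noncommutative Rubio de Francia inequality, analytic
interpolation and, above all, a noncommutative Kakeya maximal theorem. More
recently X.~Lai and S.~Liu \cite{LL26} proved operator-valued local smoothing for
the planar wave equation by an energy method. Their consequent bounds for cone
multipliers give a second, deeper route to the theorem. For related restriction
and weak type estimates, see \cite{HLW23,Lai26}.

To state the result, let $\theta\in\R$. The quantum torus $\T^2_\theta$ is the von
Neumann algebra generated by two unitaries with
$U_1U_2=e^{2\pi i\theta}U_2U_1$, in the GNS representation of the tracial state
$\tau$ that vanishes on $U^m=U_1^{m_1}U_2^{m_2}$ for all
$m\in\Z^2\setminus\{0\}$. For $f\in L_1(\T^2_\theta)$ put
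$\wh f(m)=\tau((U^m)^*f)$ and
\[
\B_R^\lam(f)=\sum_{m\in\Z^2}\big(1-|m/R|^2\big)_+^\lam\,\wh f(m)U^m .
\]

\begin{theorem}[Lai \cite{Lai22}]\label{t:main}
Let $1\le p\le\infty$ and $\lam>\max\{0,2|\frac12-\frac1p|-\frac12\}$. There is a
constant $C$, depending only on $p$ and $\lam$, such that every
$f\in L_p(\T^2_\theta)$ satisfies
\[
\sup_{R>0}\|\B_R^\lam(f)\|_{L_p(\T^2_\theta)}\le C\|f\|_{L_p(\T^2_\theta)}.
\]
If $p<\infty$, then also $\|\B_R^\lam(f)-f\|_{L_p(\T^2_\theta)}\to0$ as
$R\to\infty$.
\end{theorem}

For $0<\lam<\frac12$ the hypothesis reads $\frac4{3+2\lam}<p<\frac4{1-2\lam}$. It
allows $1<p<\infty$ when $\lam=\frac12$, and every $p$ when $\lam>\frac12$. So
this is \cite[Theorem 1.1]{Lai22} in full.

Here is the idea of our proof. Near an arc $\xi_2=h(\xi_1)$ of the circle, the
multiplier is an average of the oscillating multipliers
$e^{it(h(\xi_1)-\xi_2)}$ against a weight that decays like $|t|^{-1-\lam}$. We
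expand the fourth power of the $L_4$ norm and integrate in $t$ \emph{before}
estimating anything. The Fourier transform of the weight is a multiple of
$|r|^\lam$ plus a smooth function, and it gets evaluated at
\[
r=h(s)-h(s+a)+h(s+a+b)-h(s+b)=ab\,H(s,a,b).
\]
By curvature, $H$ does not vanish. The only singularity of the resulting
four-linear symbol is therefore the product $|a|^\lam|b|^\lam$, which is locally
the Fourier transform of an integrable function. H\"older's inequality then
finishes the estimate, whether or not the four factors commute.

Most of the ingredients are old. Expanding an $L_4$ norm to exploit curvature goes
back to \cite{Fef70,CS72}. The link between Bochner-Riesz means and space-time
estimates with $L_p$ data is well known, and in the scalar case Theorem
\ref{t:st} below is of the same kind as known local smoothing estimates for the
Schr\"odinger equation; see \cite{Car92,Rog08,LRS13}. The factorization $r=abH$,
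and the estimate of a multilinear form by the $L_1$ norm of its kernel, are
everyday tools for cubic dispersive equations (see e.g. \cite{KP11}). Lemma
\ref{l:w} is the L\'evy-Khintchine formula for a stable law. What we have not
found in the literature is the use of a power weight to make the symbol split,
which treats all scales at once (Lemma \ref{l:four}).

Section \ref{s:pre} lists the standard facts we need and proves two elementary
lemmas. Section \ref{s:st} contains the space-time estimate, and Section
\ref{s:BR} deduces Theorem \ref{t:main} from it.

\textbf{Notation}. We write $\|\cdot\|_p$ for the norm of $L_p(\T^2_\theta)$, $p'$
for the conjugate exponent, and $\jt=\max\{1,|t|\}$. The constant implied in
$A\lc B$ may depend on exponents and cutoff functions, but never on $f$, $t$, $R$
or $\theta$.

\section{Preliminaries and some lemmas}\label{s:pre}

\subsection{Noncommutative $L_p$ spaces}
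We use the following facts, for which see \cite{PX03}. For $1\le p\le\infty$,
\[
\|f\|_p=\|f^*\|_p=\sup_{\|g\|_{p'}\le1}|\tau(g^*f)|,\qquad
|\tau(g_1g_2g_3g_4)|\le\prod_{j=1}^4\|g_j\|_4 .
\]
The Riesz-Thorin theorem holds for semifinite von Neumann algebras $\M$ and $\N$:
a linear map of norm at most $A$ from $L_q(\M)$ to $L_q(\N)$ for two values of
$q\in[1,\infty]$ has norm at most $A$ for all intermediate $q$. If $\nu$ is a
$\sigma$-finite measure and $p<\infty$, then $L_p(L_\infty(\nu)\tens\M)$ is the
Bochner space $L_p(\nu;L_p(\M))$.

\subsection{Fourier multipliers on quantum tori}
A polynomial is a finite linear combination of the $U^m$. Polynomials are dense
in $L_p(\T^2_\theta)$ for $p<\infty$. For each $x\in\R^2$, the map
$U^m\mapsto e^{ix\cdot m}U^m$ extends to a trace preserving $*$-automorphism, and
so to an isometry of every $L_p(\T^2_\theta)$ (see \cite[Section 2]{CXY13}).

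Fix $R>0$ from now on and put
\[
\Lambda=R^{-1}\Z^2,\qquad f_\xi=\wh f(R\xi)U^{R\xi}\quad(\xi\in\Lambda),
\qquad f_\xi^*=(f_\xi)^*.
\]
Let $\pi_x$ be the isometry above, rescaled so that
$(\pi_xf)_\xi=e^{ix\cdot\xi}f_\xi$. The product $f_\xi g_\eta^*u_\zeta v_\omega^*$
is a multiple of $U^{R(\xi-\eta+\zeta-\omega)}$, so its trace vanishes unless
$\xi+\zeta=\eta+\omega$. Hence, for polynomials $f,g,u,v$,
\begin{equation}\label{e:par}
\tau(fg^*uv^*)=\sum_{\xi,a,b\in\Lambda}
\tau\big(f_\xi\, g_{\xi+a}^*\,u_{\xi+a+b}\,v_{\xi+b}^*\big).
\end{equation}
For a compactly supported function $\sigma$ on $\R^2$ and
$f\in L_1(\T^2_\theta)$, define $T_\sigma f=\sum_{\xi\in\Lambda}\sigma(\xi)f_\xi$.
This is a finite sum, and
\begin{equation}\label{e:adj}
\tau(g^*\,T_\sigma f)=\tau\big((T_{\bar\sigma}g)^*f\big).
\end{equation}

\subsection{The Wiener algebra}
Let $W(\R^n)$ consist of the functions $\sigma(\zeta)=\int e^{ix\cdot\zeta}d\mu(x)$
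with $\mu$ a finite complex measure on $\R^n$, and let $\|\sigma\|_W$ be the total
variation of $\mu$. This is a Banach algebra under pointwise multiplication. It
contains $C_c^\infty(\R^n)$, and characters have norm one. A function in $W(\R)$,
regarded as a function of one coordinate of $\R^n$, belongs to $W(\R^n)$ with the
same norm.

\begin{lemma}\label{l:W}
{\rm(i)} If $\sigma\in W(\R^2)$ has compact support and $1\le p\le\infty$, then
$\|T_\sigma f\|_p\le\|\sigma\|_W\|f\|_p$.

{\rm(ii)} If $\sigma\in W(\R^6)$ and $f$ is a polynomial, then
\[
\Big|\sum_{\xi,a,b\in\Lambda}\sigma(\xi,a,b)\,
\tau\big(f_\xi\, f_{\xi+a}^*\,f_{\xi+a+b}\,f_{\xi+b}^*\big)\Big|
\le\|\sigma\|_W\|f\|_4^4 .
\]
\end{lemma}

\begin{proof}
(i) For a polynomial $f$ we have $T_\sigma f=\int\pi_xf\,d\mu(x)$. This gives the
case $p<\infty$ by density, and $p=\infty$ follows from $p=1$ by \eqref{e:adj}.

(ii) After integrating against $\mu$, it is enough to treat a character
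$\sigma=e^{i(x\cdot\xi+y\cdot a+z\cdot b)}$. Its phase equals
$(x-y-z)\cdot\xi+y\cdot(\xi+a)+z\cdot(\xi+b)$. So by \eqref{e:par} the sum is
\[
\tau\big((\pi_{x-y-z}f)\,(\pi_{-y}f)^*\,f\,(\pi_{-z}f)^*\big),
\]
which has modulus at most $\|f\|_4^4$ by H\"older's inequality.
\end{proof}

For $0<\eps<1$ put
\[
w(t)=\jt^{-1-\eps},\qquad \wh w(r)=\int_\R w(t)e^{itr}dt .
\]
Since $w$ is integrable, $\wh w\in W(\R)$.

\begin{lemma}\label{l:w}
There are $E\in C^\infty(\R)$ and $c>0$ such that $\wh w(r)=E(r)-c|r|^\eps$.
\end{lemma}

\begin{proof}
The weight $w$ is even and equals $|t|^{-1-\eps}$ outside $[-1,1]$. Therefore
\[
\wh w(0)-\wh w(r)=\int_\R\frac{1-\cos tr}{|t|^{1+\eps}}\,dt
-\int_{-1}^1(1-\cos tr)\big(|t|^{-1-\eps}-1\big)dt .
\]
By scaling, the first integral is $c|r|^\eps$ with $0<c<\infty$. Expanding the
cosine shows that the second is an everywhere convergent power series in $r$.
\end{proof}

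\section{Weighted space-time estimates}\label{s:st}

In this section we work near the upper half of the unit circle. Put
\[
h(s)=\sqrt{1-s^2},\qquad\Omega=(-1,1)\times(0,\infty),\qquad
\rho(\xi)=h(\xi_1)-\xi_2\quad(\xi\in\Omega).
\]
Fix a real function $\psi\in C_c^\infty(\Omega)$, and for $t\in\R$ define
\[
S_tf=\sum_{\xi\in\Lambda\cap\Omega}\psi(\xi)e^{it\rho(\xi)}f_\xi .
\]

\begin{theorem}\label{t:st}
If $4\le p\le\infty$ and $\lam>\frac12-\frac2p$, then
\[
\int_\R\jt^{-1-\lam}\|S_tf\|_p\,dt\lc\|f\|_p .
\]
\end{theorem}

We obtain this by interpolating between the next two lemmas. The first is the
heart of the paper.

\begin{lemma}\label{l:four}
For $0<\eps<1$ we have $\displaystyle\int_\R\|S_tf\|_4^4\,w(t)\,dt\lc\|f\|_4^4$.
\end{lemma}

\begin{proof}
By density and Fatou's lemma we may assume that $f$ is a polynomial. Let
$V\subset\R^6$ be the open set of $(\xi,a,b)$ for which $\xi$, $\xi+a$, $\xi+a+b$
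and $\xi+b$ all lie in $\Omega$. On $V$ put
\begin{align*}
\Psi&=\psi(\xi)\,\psi(\xi+a)\,\psi(\xi+a+b)\,\psi(\xi+b),\\
\Phi&=\rho(\xi)-\rho(\xi+a)+\rho(\xi+a+b)-\rho(\xi+b).
\end{align*}
Then $\Psi\in C_c^\infty(V)$, and we extend multiples of $\Psi$ by zero outside
$V$. Apply \eqref{e:par} to $\|g\|_4^4=\tau(gg^*gg^*)$ with $g=S_tf$, and integrate
the finite sum against $w$. This gives
\[
\int_\R\|S_tf\|_4^4\,w(t)\,dt=\sum_{\xi,a,b\in\Lambda}\Psi\,\wh w(\Phi)\;
\tau\big(f_\xi\, f_{\xi+a}^*\,f_{\xi+a+b}\,f_{\xi+b}^*\big).
\]
The function $\Psi\,\wh w(\Phi)$ does not depend on $R$ or $\theta$. By Lemma
\ref{l:W}(ii), it remains to show that it belongs to $W(\R^6)$.

The linear part of $\rho$ cancels in $\Phi$. So on $V$ the fundamental theorem of
calculus gives
\[
\Phi=a_1b_1H,\qquad H=\int_0^1\!\!\int_0^1h''(\xi_1+ua_1+vb_1)\,du\,dv .
\]
Since $h''\le-1$ on $(-1,1)$, we have $H\le-1$, and $|H|^\eps$ is smooth on $V$.
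Now use Lemma \ref{l:w} at $r=\Phi$, and then at $r=a_1$ and $r=b_1$:
\begin{equation}\label{e:key}
\begin{split}
\Psi\,\wh w(\Phi)&=\Psi E(\Phi)-c\,\Psi\,|H|^\eps\,|a_1|^\eps\,|b_1|^\eps\\
&=\Psi E(\Phi)-c^{-1}\Psi\,|H|^\eps
\big(E(a_1)-\wh w(a_1)\big)\big(E(b_1)-\wh w(b_1)\big).
\end{split}
\end{equation}
When this is multiplied out, each term is a function in $C_c^\infty(\R^6)$ times
one of $1$, $\wh w(a_1)$, $\wh w(b_1)$ and $\wh w(a_1)\wh w(b_1)$. All of these
belong to the algebra $W(\R^6)$.
\end{proof}

\begin{lemma}\label{l:inf}
For all $t\in\R$ we have $\|S_tf\|_\infty\lc\jt^{1/2}\|f\|_\infty$.
\end{lemma}

\begin{proof}
This is the classical argument of Bernstein and Carlson. Choose
$\chi\in C_c^\infty((-1,1))$ with $\chi(\xi_1)=1$ on the support of $\psi$, and put
$g=\chi e^{ith}$. The symbol of $S_t$ is $\psi(\xi)e^{-it\xi_2}g(\xi_1)$, so by
Lemma \ref{l:W}(i) it suffices to bound $\|g\|_W$. Write
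$g(s)=\int k(x)e^{ixs}dx$. By the Cauchy-Schwarz inequality and Plancherel's
theorem,
\begin{align*}
\|g\|_W^2=\Big(\int_\R|k|\Big)^2
&\le\int_\R\frac{dx}{\jt^2+x^2}\int_\R(\jt^2+x^2)|k(x)|^2dx\\
&=\frac1{2\jt}\int_\R\big(\jt^2|g|^2+|g'|^2\big)\lc\jt .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:st}]
The case $p=\infty$ is immediate from Lemma \ref{l:inf}. For $p<\infty$ put
$\kappa=\frac12-\frac2p$, choose $\eps\in(0,1)$ with $\eps\le\lam-\kappa$, and let
$d\nu=\jt^2w(t)\,dt$. Lemmas \ref{l:four} and \ref{l:inf} say that the linear map
\[
L_q(\T^2_\theta)\to L_q\big(L_\infty(\nu)\tens\T^2_\theta\big),\qquad
f\mapsto\big(\jt^{-1/2}S_tf\big)_{t\in\R},
\]
has norm $\lc1$ for $q=4$ and $q=\infty$. By the Riesz-Thorin theorem the same is
true for $q=p$. As $2-\frac p2=-p\kappa$, this means that
\[
\int_\R\big(\jt^{-\kappa}\|S_tf\|_p\big)^p\,w(t)\,dt\lc\|f\|_p^p .
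\]
Since $\jt^{-1-\lam}\le\jt^{-\kappa}w(t)$, H\"older's inequality for the finite
measure $w(t)\,dt$ completes the proof.
\end{proof}

\section{Bochner-Riesz means on quantum tori}\label{s:BR}

\begin{proof}[Proof of Theorem \ref{t:main}]
We have $\B_R^\lam=T_\sigma$ with $\sigma(\xi)=(1-|\xi|^2)_+^\lam$. Suppose first
that $4\le p\le\infty$, so that the hypothesis is $\lam>\frac12-\frac2p$.

The closed unit disc is covered by the open unit disc and the four half-strips
\[
\{|\xi_1|<1,\ \pm\xi_2>0\},\qquad\{|\xi_2|<1,\ \pm\xi_1>0\}.
\]
By a partition of unity it suffices to bound $T_{\phi\sigma}$, where $\phi$ is
real, smooth and compactly supported in one of these five sets. For the open disc,
$\phi\sigma\in C_c^\infty(\R^2)$ and Lemma \ref{l:W}(i) applies. Among the
half-strips we treat $\Omega$. The other three differ only in the sign and the
order of the coordinates, which play no role in Section \ref{s:st} or below.

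On $\Omega$ we have $1-|\xi|^2=\rho(\xi)\,(h(\xi_1)+\xi_2)$, and the second factor
is smooth and positive. Hence
\[
\phi\sigma=\psi\,\rho_+^\lam e^{-\rho},\qquad\text{where}\quad
\psi=\phi\,(h(\xi_1)+\xi_2)^\lam e^{\rho}\in C_c^\infty(\Omega).
\]
From $\int_0^\infty r^\lam e^{-r}e^{-itr}dr=\Gamma(1+\lam)(1+it)^{-1-\lam}$ and
Fourier inversion we get
\[
r_+^\lam e^{-r}=\frac{\Gamma(1+\lam)}{2\pi}\int_\R(1+it)^{-1-\lam}e^{itr}dt
\qquad(r\in\R).
\]
Taking $r=\rho(\xi)$ gives
\[
T_{\phi\sigma}f=\frac{\Gamma(1+\lam)}{2\pi}\int_\R(1+it)^{-1-\lam}S_tf\,dt .
\]
Since $|1+it|\ge\jt$, Theorem \ref{t:st} yields
$\|T_{\phi\sigma}f\|_p\lc\|f\|_p$. This proves the estimate for $p\ge4$.

The symbol $\sigma$ is real and the hypothesis is the same for $p$ and $p'$, so
\eqref{e:adj} gives the estimate for $1\le p\le\frac43$. In particular it holds at
$p=\frac43$ and $p=4$ for every $\lam>0$, and the Riesz-Thorin theorem covers the
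exponents in between. Finally, $\B_R^\lam(f)\to f$ for every polynomial $f$. For
$p<\infty$, density and the uniform bound extend this to all of
$L_p(\T^2_\theta)$.
\end{proof}

We close with two consequences of the argument.

\begin{remark}
We never used that the Fourier coefficients are scalars. If $\M$ is a semifinite
von Neumann algebra and $f_\xi=\wh f(R\xi)\otimes U^{R\xi}$ with
$\wh f(R\xi)\in L_p(\M)$, the same proof gives Theorem \ref{t:main} on
$L_p(\M\tens\T^2_\theta)$, with a constant independent of $\M$. Taking $\theta=0$
recovers the operator-valued theorem \cite[Theorem 5.1]{Lai22}.
\end{remark}

\begin{remark}
For $0<\lam\le\frac12$ the proof gives
$\sup_R\|\B_R^\lam\|_{L_4\to L_4}\le C\lam^{-1}$ with an absolute constant $C$.
Indeed, take $\eps=\lam$. Both $\int w$ and $c$ are comparable to $\lam^{-1}$, each
derivative of $E$ is $O(\lam^{-1})$ on compact sets, and $\Psi$ and
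$\Psi|H|^\lam$ stay in bounded subsets of $C_c^\infty(V)$. So the function
\eqref{e:key} has Wiener norm $O(\lam^{-1})$, and
\[
\int_\R\|S_tf\|_4\,w\,dt\le\Big(\int_\R w\Big)^{3/4}
\Big(\int_\R\|S_tf\|_4^4\,w\,dt\Big)^{1/4}\le C\lam^{-1}\|f\|_4 .
\]
For scalar functions on $\R^2$ this bound is due to Carbery and Seeger
\cite{CS26}. Summing the dyadic estimates of \cite{Lai22} gives $\lam^{-3/2}$.
\end{remark}

\end{document}
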